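\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\paragraph{\it #1.}}{\hfill$\square$\vskip0.4cm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\G}{{\rm G}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
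\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Hausel's formula and Kac's conjecture\\ from nilpotent modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hausel's formula for the Betti numbers of Nakajima quiver varieties. It rests on one double count of nilpotent modules over the preprojective algebra. A second count of the same modules identifies the $q=0$ limit of the formula with the Weyl--Kac character formula. This proves Kac's constant term conjecture without using Nakajima's construction of representations.
\end{abstract}

Fix a finite quiver $\Gamma=(I,E)$ with vertices $I=\{1,\dots,n\}$ and source and target maps $s,t:E\to I$. Multiple edges and loops are allowed. For $\vv,\w\in\N^I$ put
$$\chi(\vv)=\sum_{i\in I}v_i^2-\sum_{e\in E}v_{s(e)}v_{t(e)},\qquad d_{\vv,\w}=\w\cdot\vv-\chi(\vv),\qquad X^\vv=\prod_{i\in I}X_i^{v_i},$$
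and let $\calM(\vv,\w)$ be the Nakajima quiver variety \cite{nak94,nak98}, of dimension $2d_{\vv,\w}$. Let $\calP$ be the set of partitions, $m_k(\lambda)$ the number of parts of $\lambda$ equal to $k$, and $\langle\lambda,\lambda'\rangle=\sum_{j,k}\min(j,k)m_j(\lambda)m_k(\lambda')$. With $|\lambda|=(|\lambda^i|)_{i\in I}$ for $\lambda\in\calP^I$, define
\begin{equation}\label{phi}
\Phi_\w(q)=\sum_{\lambda\in\calP^I}
\frac{\prod_{e\in E}q^{\langle\lambda^{s(e)},\lambda^{t(e)}\rangle}\ \prod_{i\in I}q^{\langle\lambda^i,1^{w_i}\rangle}}
{\prod_{i\in I}\left(q^{\langle\lambda^i,\lambda^i\rangle}\prod_k\prod_{j=1}^{m_k(\lambda^i)}(1-q^{-j})\right)}\,X^{|\lambda|}.
\end{equation}
Our first aim is a new proof of the main theorem of \cite{hausel}.

\begin{theorem}[Hausel]\label{main}
The Betti numbers $b_k(\calM(\vv,\w))$ vanish for $k$ odd and for $k>2d_{\vv,\w}$, and for every $\w\in\N^I$
$$\sum_{\vv\in\N^I}\sum_{j=0}^{d_{\vv,\w}}b_{2j}(\calM(\vv,\w))\,q^{d_{\vv,\w}-j}X^\vv=\frac{\Phi_\w(q)}{\Phi_\0(q)}.$$
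\end{theorem}

Hausel counts the points of an affine deformation of $\calM(\vv,\w)$ by a Fourier transform, and Wyss \cite{wyss} makes this argument motivic. Mozgovoy \cite{mozgovoy} derives the formula from the theorem of Crawley-Boevey and Van den Bergh \cite{cbvdb} and Hua's formula \cite{hua}. We count instead the points of the projective core of $\calM(\vv,\w)$, which parametrizes nilpotent modules with chosen generators. Counting semisimple quotients of such modules in two ways gives a recursion, and iterating the recursion writes out \eqref{phi}. No Fourier transform, Jordan form, centralizer order, indecomposable representation or deformation enters, and the characteristic is unrestricted. To pass to Betti numbers we use only Deligne's bounds on weights and, like Hausel, Katz's theorem.

Our second aim is the application made in \cite{hausel}: when $\Gamma$ has no loops, the constant terms of its Kac polynomials are the root multiplicities of the associated Kac--Moody algebra, as conjectured in \cite{kac83}. The proof in \cite{hausel} needs Nakajima's theorem \cite[Theorem 10.2]{nak98} that the top homology of the cores forms an irreducible representation. The variant in \cite{bsv} needs the theorem of Kashiwara and Saito \cite{ks} instead. In Section~\ref{seckac} a count of subspaces replaces these theorems. As in \cite{hausel}, Hua's formula and the denominator identity are quoted there. Neither is used for Theorem~\ref{main}.

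\paragraph{Attribution.} The point counts of the core and of Lusztig's nilpotent variety were found by Schiffmann \cite{schiffmann} and by Bozec, Schiffmann and Vasserot \cite{bsv}, who deduce them from Theorem~\ref{main}. We reverse that implication. Closest in method is the count of nilpotent representations of a quiver without relations by G\"osmann and Reineke \cite[Theorem 2.2]{gr}, which also combines a double count with the $q$-binomial theorem. The new point here is that the preprojective relation contributes an extra factor, whose expansion closes the recursion and produces the partitions. The kernel computation behind this factor goes back to Lusztig \cite[\S12]{lusztig91}, and the recursion has the shape of the fermionic recursion of \cite{ffjmm}. Section~\ref{seckac} uses Lusztig's description of the core by submodules \cite{lusztig98,st} and the Grassmannians familiar from \cite{nak98}. Its Lemma~\ref{blocks} is a counting version of Kashiwara's string property for Demazure crystals \cite{kashiwara}, which Savage \cite{savage} realized on quiver varieties.

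\section{Counting nilpotent modules}

\paragraph{Two Gaussian identities.} In this section vector spaces are over $\F_q$. Spaces, subspaces and the maps we count are $I$-graded. Let $\G_\uu=\prod_i\GL_{u_i}$, and let $\qb{\tau}{\uu}$ be the number of subspaces of codimension $\uu$ in a space $T$ of dimension $\tau\in\N^I$. Put
$$(q)_\uu=\prod_{i\in I}\prod_{j=1}^{u_i}(1-q^j),\qquad c_\uu=\prod_{i\in I}(-1)^{u_i}q^{u_i(u_i-1)/2},\qquad\text{so that}\quad|\G_\uu|=c_\uu\,(q)_\uu.$$
For $\uu'\le\uu$ there are $c_{\uu'}(q)_\uu/(q)_{\uu-\uu'}$ injections from a space of dimension $\uu'$ to one of dimension $\uu$. Sorting the maps from $T$ to the latter by their kernels gives
\begin{equation}\label{allmaps}
q^{\uu\cdot\tau}=\sum_{\uu'\le\uu}c_{\uu'}\qb{\tau}{\uu'}\frac{(q)_\uu}{(q)_{\uu-\uu'}}.
\end{equation}
By the $q$-binomial theorem, the proportion of surjections among the maps from a space of dimension $\w$ to $T$ is
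\begin{equation}\label{onto}
\prod_{i\in I}\prod_{j=0}^{\tau_i-1}(1-q^{j-w_i})=\sum_{\uu\in\N^I}c_\uu\qb{\tau}{\uu}q^{-\w\cdot\uu}.
\end{equation}

\paragraph{Modules and their tops.} Let $H$ consist of the edges $e\in E$ and their reverses $\bar e$, with $\bar{\bar e}=e$, $\epsilon(e)=1$ and $\epsilon(\bar e)=-1$. The symmetric bilinear form attached to $\chi$ is
$$(\uu,\vv)=\chi(\uu+\vv)-\chi(\uu)-\chi(\vv)=2\,\uu\cdot\vv-\sum_{h\in H}u_{t(h)}v_{s(h)}.$$
For a space $V$ of dimension $\vv$, let $\Nil_\vv$ be the set of families $B=(B_h:V_{s(h)}\to V_{t(h)})_{h\in H}$ that satisfy the preprojective relations
\begin{equation}\label{relation}
\sum_{t(h)=i}\epsilon(h)B_hB_{\bar h}=0\qquad(i\in I)
\end{equation}
and are nilpotent, meaning that all long enough products of the $B_h$ vanish. Put $\rad B=\sum_h\im B_h$, and let $\tau(B)\in\N^I$ be the dimension of the top $V/\rad B$. For a function $F:\N^I\to\Q$ we write
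$$\int F(\tau)=\sum_{\vv\in\N^I}\frac{q^{\chi(\vv)}X^\vv}{|\G_\vv|}\sum_{B\in\Nil_\vv}F(\tau(B))\ \in\Q[[X_1,\dots,X_n]].$$

\begin{proposition}\label{double} For every $\uu\in\N^I$,
$$\int\qb{\tau}{\uu}=\frac{q^{\chi(\uu)}X^\uu}{|\G_\uu|}\int q^{\uu\cdot\tau}.$$
\end{proposition}

\begin{proof}
Let $\vv=\uu+\vv'$. Count the pairs $(B,V')$ in which $B\in\Nil_\vv$ and $V'\subset V$ is a subspace of codimension $\uu$ containing $\rad B$. Choosing $B$ first gives $\sum_B\qb{\tau(B)}{\uu}$.

Now choose $V'$ first, in one of $|\G_\vv|/(q^{\uu\cdot\vv'}|\G_\uu||\G_{\vv'}|)$ ways, and fix a complement $U$. Then $B$ consists of its restriction $B'$ to $V'$ and of maps $y_h:U_{s(h)}\to V'_{t(h)}$. It is nilpotent exactly when $B'$ is. On $V'$ the relations \eqref{relation} are those for $B'$. On $U_i$ they say that $(y_{\bar h})_{t(h)=i}$ maps $U_i$ into the kernel of
$$(\epsilon(h)B'_h):\bigoplus_{t(h)=i}V'_{s(h)}\longrightarrow V'_i,$$
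a map of rank $v'_i-\tau_i(B')$. So for each $B'\in\Nil_{\vv'}$ the maps $y$ form a vector space of dimension
$$\sum_{i\in I}u_i\Big(\sum_{t(h)=i}v'_{s(h)}-v'_i+\tau_i(B')\Big)=\uu\cdot\vv'-(\uu,\vv')+\uu\cdot\tau(B').$$
Comparing the two counts,
$$\frac1{|\G_\vv|}\sum_{B\in\Nil_\vv}\qb{\tau(B)}{\uu}=\frac{q^{-(\uu,\vv')}}{|\G_\uu||\G_{\vv'}|}\sum_{B'\in\Nil_{\vv'}}q^{\uu\cdot\tau(B')}.$$
Multiply by $q^{\chi(\vv)}X^\vv$ and sum over $\vv'$.
\end{proof}

\paragraph{Modules with generators.} Let $W$ have dimension $\w$. Let $Z_{\vv,\w}$ be the set of pairs $(B,a)$ in which $B\in\Nil_\vv$ and the image of $a:W\to V$ generates $V$ under the $B_h$. Since $B$ is nilpotent, this condition says that $W\to V/\rad B$ is onto. These conditions define $Z_{\vv,\w}$ as a locally closed subscheme of an affine space over $\Z$.

\begin{proposition}\label{count} For every prime power $q$,
$$\sum_{\vv\in\N^I}q^{-d_{\vv,\w}}\frac{|Z_{\vv,\w}(\F_q)|}{|\G_\vv(\F_q)|}X^\vv=\frac{\Phi_\w(q^{-1})}{\Phi_\0(q^{-1})}.$$
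\end{proposition}

\begin{proof}
Put $Y_\uu=c_\uu\int\qb{\tau}{\uu}$. There are $q^{\w\cdot\vv}$ maps $W\to V$, so by \eqref{onto} the left-hand side equals $\sum_\uu q^{-\w\cdot\uu}Y_\uu$. Proposition~\ref{double} and \eqref{allmaps} give
$$Y_\uu=q^{\chi(\uu)}X^\uu\sum_{\uu'\le\uu}\frac{Y_{\uu'}}{(q)_{\uu-\uu'}}.$$
Substitute this equation into itself, stopping whenever the index is $\0$. Each substitution raises the degree in $X$, so the process converges, and
\begin{equation}\label{chain}
\sum_\uu q^{-\w\cdot\uu}Y_\uu=Y_\0\sum_{\uu^1\ge\uu^2\ge\cdots}q^{-\w\cdot\uu^1}\prod_{k\ge1}\frac{q^{\chi(\uu^k)}X^{\uu^k}}{(q)_{\uu^k-\uu^{k+1}}},
\end{equation}
where the sequences in $\N^I$ are eventually zero. Such sequences correspond to $\lambda\in\calP^I$, with $u^k_i$ the number of parts of $\lambda^i$ that are at least $k$. Under this correspondence
$$\langle\lambda^i,\lambda^j\rangle=\sum_ku^k_iu^k_j,\quad\langle\lambda^i,1^{w_i}\rangle=w_iu^1_i,\quad m_k(\lambda^i)=u_i^k-u_i^{k+1},\quad|\lambda|=\sum_k\uu^k.$$
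Thus \eqref{chain} equals $Y_\0\Phi_\w(q^{-1})$. When $\w=\0$ only $V=0$ is generated by $W$, so $Y_\0\Phi_\0(q^{-1})=1$.
\end{proof}

\section{The core of a quiver variety}

Over $\C$, consider the triples $(B,a,\bar a)$, where $B=(B_h)_{h\in H}$ is as before but not necessarily nilpotent, and $a:W\to V$ and $\bar a:V\to W$ are graded maps. The moment map equations are
$$\sum_{t(h)=i}\epsilon(h)B_hB_{\bar h}+a_i\bar a_i=0\qquad(i\in I).$$
A solution is stable if the image of $a$ generates $V$ under the $B_h$. We take the following from Nakajima's construction \cite[\S3]{nak98}, where the transposed convention is used; for quivers with loops see \cite{ginzburg}. The group $\G_\vv$ acts freely on the stable solutions. The quotient $\calM=\calM(\vv,\w)$ is empty or nonsingular of dimension $2d_{\vv,\w}$, and the constant symplectic form on triples induces a symplectic form $\omega$ on it. The natural map $\pi$ from $\calM$ to the affine quotient $\calM_0$ of the set of all solutions is projective.

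The {\em core} is the projective variety $\calL=\pi^{-1}(0)$. The next lemma is standard (cf.\ \cite[\S5]{nak94}), but we include its proof.

\begin{lemma}\label{core}
We have $\calL=Z_{\vv,\w}(\C)/\G_\vv$ and $\dim\calL\le d_{\vv,\w}$. Restriction $H^k(\calM)\to H^k(\calL)$ is an isomorphism, and $H^k(\calL)$ is pure of weight $k$.
\end{lemma}

\begin{proof}
On $\calL$ all homogeneous invariants of positive degree vanish. Among them are the entries of $\bar aB_{h_1}\cdots B_{h_k}a$ for $k\ge0$, so $\bar a=0$ by stability. Also among them are the traces of all nonempty products of the $B_h$, so $B$ is nilpotent. Conversely, let $(B,a)\in Z_{\vv,\w}(\C)$. Split the radical filtration of $V$ and let $z\in\C^\times$ act by $z^k$ on its $k$-th layer, $k\ge1$. As $z\to0$ this moves $(B,a,0)$ to the origin, so its class lies in $\calL$.

Scaling triples gives an action of $\C^\times$ on $\calM$ under which $\omega$ has weight $2$. By Cartan's formula $\omega$ is exact. Its pullback to a resolution of a component of $\calL$ is then an exact holomorphic form on a smooth projective variety, and so vanishes. Hence $\calL$ is isotropic and $\dim\calL\le d_{\vv,\w}$.

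Choose homogeneous generators $p_j$ of $\C[\calM_0]$, of degrees $n_j>0$. The function $\phi=\max_j|p_j\circ\pi|^{1/n_j}$ is proper on $\calM$, and $\phi(zx)=z\phi(x)$ for $z>0$. So scaling retracts $\calM$ by deformation onto each of the compact sets $\{\phi\le\delta\}$, $\delta>0$. Their intersection is $\calL$, so $H^k(\calM)\cong H^k(\calL)$ by continuity of \v Cech cohomology. Finally, $H^k$ has weights $\ge k$ for a nonsingular variety and weights $\le k$ for a projective one, and restriction respects weights \cite[\S8.2]{deligne}.
\end{proof}

For a complex variety $Y$ put $\calE(Y;z)=\sum_{k,m}(-1)^k\dim{\rm Gr}^W_mH^k_c(Y)\,z^m$. This polynomial is multiplicative in Zariski locally trivial fibrations. We use Katz's theorem \cite[Appendix, Theorem 6.1.2]{hrv} in the following form: if $Y$ is a separated scheme of finite type over $\Z$ and $p$ is a polynomial with $|Y(\F_q)|=p(q)$ for all prime powers $q$, then $\calE(Y_\C;z)=p(z^2)$.

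\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{count}, $|Z_{\vv,\w}(\F_q)|/|\G_\vv(\F_q)|$ is a rational function $L(q)$. Then $|Z_{\vv,\w}(\F_q)|$ is a rational function with integer values at all prime powers, hence a polynomial. The principal bundle $Z_{\vv,\w}(\C)\to\calL$ is Zariski locally trivial: where a given list of vectors $B_{h_1}\cdots B_{h_k}a(x)$, with fixed $x\in W$, is a graded basis of $V$, we get a section by making it the standard basis. Katz's theorem, applied to $Z_{\vv,\w}$ and $\G_\vv$, therefore gives $\calE(\calL;z)=L(z^2)$. By Lemma~\ref{core},
$$\calE(\calL;z)=\sum_k(-1)^kb_k(\calM)z^k,$$
and $b_k(\calM)=0$ for $k>2d_{\vv,\w}$. So the odd Betti numbers vanish and
\begin{equation}\label{betti}
\frac{|Z_{\vv,\w}(\F_q)|}{|\G_\vv(\F_q)|}=\sum_{j=0}^{d_{\vv,\w}}b_{2j}(\calM(\vv,\w))\,q^j.
\end{equation}
Insert this in Proposition~\ref{count}. The coefficients on both sides are rational functions of $q$, so we may replace $q$ by $q^{-1}$.
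\end{proof}

\section{Constant terms of Kac polynomials}\label{seckac}

From now on $\Gamma$ has no loops. Let $(\alpha_i)_{i\in I}$ be the standard basis of $\Z^I$, and let $\g(\Gamma)$ be the Kac--Moody algebra with Cartan matrix $((\alpha_i,\alpha_j))$. We view $\Z^I$ as its root lattice and extend the form $(\ ,\ )$ to weights. The Weyl group $\calW$ is generated by the reflections $r_i\nu=\nu-(\nu,\alpha_i)\alpha_i$. Choose weights $\rho$ and $\Lambda$ with $(\rho,\alpha_i)=1$ and $(\Lambda,\alpha_i)=w_i$, and put
$$D_\Lambda=\sum_{\sigma\in\calW}\det(\sigma)X^{\Lambda+\rho-\sigma(\Lambda+\rho)}.$$
We use two standard facts from \cite[\S3.12 and \S10.4]{kacbook}. A strictly dominant integral weight has trivial stabilizer in $\calW$ and is the only dominant weight in its orbit. If $m_\alpha$ is the multiplicity of $\alpha$ in $\g(\Gamma)$, then
\begin{equation}\label{denominator}
D_0=\prod_{\alpha\in\N^I\setminus\0}(1-X^\alpha)^{m_\alpha}.
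\end{equation}

Let $A_\Gamma(\alpha,q)=\sum_jt_j^\alpha q^j\in\Z[q]$ be Kac's polynomial \cite{kac83}, which counts the isomorphism classes of absolutely indecomposable representations of $\Gamma$ over $\F_q$ of dimension $\alpha$. Hua's formula \cite[Theorem 4.9]{hua} is the identity in $\Q((q))[[X_1,\dots,X_n]]$
\begin{equation}\label{huaformula}
\Phi_\0(q)=\prod_{\alpha\in\N^I\setminus\0}\ \prod_{j,k\ge0}(1-q^{j+k}X^\alpha)^{t^\alpha_j}.
\end{equation}

\begin{theorem}[Hausel]\label{kac}
The coefficients of $\Phi_\w(q)$ are regular at $q=0$, and $\Phi_\w(0)=D_\Lambda$. Moreover $A_\Gamma(\alpha,0)=m_\alpha$ for all $\alpha\in\N^I\setminus\0$.
\end{theorem}

Thus at $q=0$ the quotient in Theorem~\ref{main} becomes the Weyl--Kac character $D_\Lambda/D_0$.

\paragraph{Strings of submodules.} Let $\Pi$ be the path algebra of $(I,H)$ over $\F_q$ modulo the relations \eqref{relation}, and let $P=\bigoplus_iP_i$ be the projective $\Pi$-module freely generated by $W$. Let $\calN$ be the set of submodules $N\subset P$ with $P/N$ finite dimensional and nilpotent. If $\dim P/N=\vv$, put
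$$\wt N=\Lambda-\vv,\qquad\mass N=q^{-d_{\vv,\w}}.$$
Let $f(\nu)$ be the total mass of the elements of weight $\nu$. Taking the kernel of $P\to V$ identifies the orbits of the free action of $\G_\vv(\F_q)$ on $Z_{\vv,\w}(\F_q)$ with the elements of weight $\Lambda-\vv$. So by \eqref{betti}
\begin{equation}\label{limit}
f(\Lambda-\vv)=b_{2d_{\vv,\w}}(\calM(\vv,\w))+O(1/q)\qquad(q\to\infty).
\end{equation}

The {\em $i$-string} of $N\in\calN$ is the set of $N'\in\calN$ with $N'_j=N_j$ for all $j\ne i$. As there are no loops, the spaces
$$N_i^-=\sum_{t(h)=i}hN_{s(h)}\ \subset\ N_i^+=\{x\in P_i:\ hx\in N\text{ whenever }s(h)=i\}$$
depend only on the string. Let $N^\pm$ be the submodule obtained from $N$ on replacing $N_i$ by $N_i^\pm$, and put
$$\nu=\wt N^+,\qquad\ell=(\nu,\alpha_i).$$

\begin{lemma}\label{strings}
The members of the string correspond to the subspaces of $N_i^+/N_i^-$, and this space has dimension $\ell$. A subspace of codimension $k$ gives a member of weight $\nu-k\alpha_i$ and mass $q^{-k(\ell-k)}\mass N^+$. The function $f$ is $\calW$-invariant.
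\end{lemma}

\begin{proof}
Sorting the paths that end at $i$ by their last arrow shows that
$$P_i\xrightarrow{(\epsilon(h)\bar h)}\bigoplus_{t(h)=i}P_{s(h)}\xrightarrow{(h)}P_i\longrightarrow W_i\longrightarrow0$$
is exact. Hence so is
$$0\longrightarrow P_i/N_i^+\longrightarrow\bigoplus_{t(h)=i}P_{s(h)}/N_{s(h)}\longrightarrow P_i/N_i^-\longrightarrow W_i\longrightarrow0.$$
With $\vv=\dim P/N^+$ this gives $\dim N_i^+/N_i^-=w_i-(\vv,\alpha_i)=\ell$. Replacing $N_i$ by a subspace of $P_i$ gives a submodule exactly when that subspace lies between $N_i^-$ and $N_i^+$. Each such submodule is in $\calN$, because all arrows annihilate $N/N^-$. The mass comes from $d_{\vv+k\alpha_i,\w}=d_{\vv,\w}+k(\ell-k)$.

The total mass of the string in weight $\nu-k\alpha_i$ is therefore $q^{-k(\ell-k)}\qb{\ell}{k}\mass N^+$. This is symmetric under $k\mapsto\ell-k$, which is the effect of $r_i$ on these weights.
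\end{proof}

Given a string and a nonzero subspace $C\subset N_i^+/N_i^-$, the members that do not contain $C$ form what we call a {\em block}. Their weights are $\nu-k\alpha_i$ with $1\le k\le\ell$. Let $M_k$ be the mass of the block in weight $\nu-k\alpha_i$. For $k\ge1$, a proportion at most $1/q$ of the subspaces of codimension $k$ contain $C$. Also $1\le q^{-k(\ell-k)}\qb{\ell}{k}\le\prod_{j\ge1}(1-q^{-j})^{-1}$. Consequently
\begin{equation}\label{flat}
M_k-\mass N^+=O(1/q)\,M_k\qquad(1\le k\le\ell),
\end{equation}
with an absolute implied constant.

\begin{lemma}\label{blocks}
The set $\calN\setminus\{P\}$ is a disjoint union of blocks.
\end{lemma}

\begin{proof}
Let $i_1,i_2,\dots$ be the periodic sequence $1,\dots,n,1,\dots,n,\dots$. Put $K^0=P$, and let $K^p$ be the smallest member of the $i_p$-string of $K^{p-1}$. Any $n$ consecutive steps involve every vertex, so $K^{p+n}\subset\sum_hhK^p$. By nilpotency each $N\in\calN$ contains some $K^p$. The sets $\calN^p=\{N\in\calN:N\supset K^p\}$ thus increase from $\{P\}$ and exhaust $\calN$.

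Let $p\ge1$ and $i=i_p$. By the definition of $K^p$, we have $N\in\calN^p$ if and only if $N_j\supset K_j^{p-1}$ for all $j\ne i$. So $\calN^p$ is a union of $i$-strings, and each of them has $K_i^{p-1}\subset N_i^+$. Take one of them, and let $C$ be the image of $K_i^{p-1}$ in $N_i^+/N_i^-$. A member lies in $\calN^{p-1}$ exactly when it contains $C$. Hence the string meets $\calN^p\setminus\calN^{p-1}$ in a block if $C\ne0$, and does not meet it if $C=0$.
\end{proof}

\paragraph{The top Betti numbers.} Each block will cancel, to leading order, from an alternating sum over $\calW$.

\begin{proposition}\label{top} For every $\w\in\N^I$,
$$D_0\sum_{\vv\in\N^I}b_{2d_{\vv,\w}}(\calM(\vv,\w))X^\vv=D_\Lambda.$$
\end{proposition}

\begin{proof}
For $\eta\in\Lambda+\rho+\Z^I$ put $g(\eta)=\sum_{\sigma\in\calW}\det(\sigma)f(\eta-\sigma\rho)$. Only those $\sigma$ with $\0\le\rho-\sigma\rho\le\Lambda+\rho-\eta$ contribute, and they form a finite set independent of $q$. By \eqref{limit}, the limit $g_\infty(\eta)$ of $g(\eta)$ as $q\to\infty$ is the coefficient of $X^{\Lambda+\rho-\eta}$ on the left-hand side.

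Since $f$ is invariant, $g_\infty(\sigma\eta)=\det(\sigma)g_\infty(\eta)$. An orbit on which $g_\infty$ is nonzero lies in $\Lambda+\rho-\N^I$, so it has a maximal element. That element is dominant, and strictly so because no $r_i$ can fix it. It thus suffices to show, for strictly dominant $\eta$, that $g_\infty(\eta)$ is $1$ if $\eta=\Lambda+\rho$ and $0$ otherwise.

Fix such an $\eta$. Define $\theta(\sigma\eta-\rho)=\det(\sigma)$ for $\sigma\in\calW$, and $\theta=0$ on all other weights. As $f(\eta-\sigma\rho)=f(\sigma^{-1}\eta-\rho)$, we have
$$g(\eta)=\sum_{N\in\calN}\theta(\wt N)\mass N,\qquad\sum_{N\in\calN}|\theta(\wt N)|\mass N=O(1),$$
the bound coming from \eqref{limit}. The term $N=P$ is $\theta(\Lambda)$, which is $1$ if $\eta=\Lambda+\rho$ and $0$ otherwise. For a block, the identity
$$r_i(\nu-k\alpha_i+\rho)=\nu-(\ell+1-k)\alpha_i+\rho$$
shows that $\sum_{k=1}^\ell\theta(\nu-k\alpha_i)=0$. So by \eqref{flat} the block contributes
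$$\sum_{k=1}^\ell\theta(\nu-k\alpha_i)\,(M_k-\mass N^+)=O(1/q)\sum_{k=1}^\ell|\theta(\nu-k\alpha_i)|\,M_k.$$
Summing over the blocks of Lemma~\ref{blocks} gives $g(\eta)=\theta(\Lambda)+O(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kac}]
By \eqref{huaformula} the coefficients of $\Phi_\0$ are regular at $q=0$, and
\begin{equation}\label{atzero}
\Phi_\0(0)=\prod_{\alpha\in\N^I\setminus\0}(1-X^\alpha)^{A_\Gamma(\alpha,0)}.
\end{equation}
By Theorem~\ref{main} those of $\Phi_\w$ are regular too, and Proposition~\ref{top} gives
\begin{equation}\label{cross}
D_0\,\Phi_\w(0)=D_\Lambda\,\Phi_\0(0).
\end{equation}
We finish with the limit used in \cite{hausel}. Take $\w=(m,\dots,m)$ and $\Lambda=m\rho$, and let $m\to\infty$. Coefficientwise in $X$, the series $D_\Lambda=\sum_\sigma\det(\sigma)X^{(m+1)(\rho-\sigma\rho)}$ tends to $1$. So does $\Phi_\w(0)$, because each term of \eqref{phi} with $|\lambda|\ne\0$ is a fixed rational function times a positive power of $q^m$. Hence $D_0=\Phi_\0(0)$, and then \eqref{cross} gives $\Phi_\w(0)=D_\Lambda$ for every $\w$. Comparing the exponents in \eqref{denominator} and \eqref{atzero}, by induction on $\alpha$, yields $A_\Gamma(\alpha,0)=m_\alpha$.
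\end{proof}

\end{document}
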